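\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\fg}{\mathfrak g}
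\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\hdet}{\widehat{\det}{}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dv}{div}

\title[Equivariant Bundles on Drinfeld Symmetric Spaces]{Classification of Equivariant Line Bundles and Vector Bundles on Drinfeld Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the equivariant Picard group of the Drinfeld symmetric space of any dimension over any non-archimedean local field $F$, for every open subgroup of $\GL_n(F)$ and every closed subgroup containing $\SL_n(F)$. This extends Linden's classification for four groups acting on the upper half plane. For $p$-adic $F$ and groups containing $\SL_n(F)$, we then classify the equivariant vector bundles of all ranks over $\mathbb C_p$. Line bundles are treated with explicit products of linear forms. Higher rank also requires the isomorphism between the Lubin--Tate and Drinfeld towers.
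\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field with uniformiser $\pi$, valuation $v$ and residue field of order $q$ and characteristic $p$. Let $C$ be a completed algebraic closure of $F$, and $K$ a complete intermediate field. Fix $n\ge2$, and put $W=F^n$, $G=\GL_n(F)$ and $S=\SL_n(F)$. We regard $W$ as the space of linear forms on $\PP=\operatorname{Proj}\operatorname{Sym}W$, which makes $\cO(1)$ a $G$-equivariant bundle. The Drinfeld symmetric space is the rigid $K$-analytic space
\[
\Omega=\PP_K\setminus\bigcup_{0\ne\ell\in W}\{\ell=0\}.
\]
For a closed subgroup $H\subset G$, let $\Vect^H(\Omega)$ be the category of vector bundles with a continuous $H$-equivariant structure, in the sense of \cite[\S3.1]{Lin}. Let $\Pic^H(\Omega)$ be the group of classes of rank one. For $e\ge0$ put $G^{(e)}=\{g: v(\det g)\in e\Z\}$, and write $G^0=G^{(0)}$ and $G_0=\GL_n(\cO_F)$.

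For $n=2$, Linden \cite[Thm.~A]{Lin} computed $\Pic^H(\Omega)$ for $H=G,G^{(2)},G^0,G_0$, and he expects the result to extend to higher dimension. Earlier, Ardakov and Wadsley \cite{AW} had classified the torsion $G^0$-equivariant line bundles with connection, for $n=2$ and $p$-adic $F$. For $p$-adic $F$ and all $n$, Taylor \cite{Ta1,Ta2} described two special classes of bundles by smooth representations of the units of a division algebra: the $G^0$-finite bundles with connection, and the Lubin--Tate bundles of Kohlhaase \cite{Koh}.

Our aim is to remove the restrictions on the dimension, the group and the rank. Let $\cO_F^{\times\times}$ be the group of principal units, and $x\mapsto\widehat x$ the projection of $F^\times=\pi^\Z\times\mu_{q-1}\times\cO_F^{\times\times}$ to $\mu_{q-1}$. Write $\cO_\chi$ for the structure sheaf twisted by a character $\chi$. Put
\[
N_e=\frac{q^e-1}{q-1},\qquad N=N_n,\qquad Q=q^n-1 .
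\]

\begin{mainthm}\label{A}
Let $H\subset G$ be a closed subgroup containing $S$. Write $v(\det H)=e\Z$ with $e\geq0$, let $t$ be the order of the character $\hdet$ on $H\cap G^0$, and put $m_H=\gcd\big(N,(q^e-1)/t\big)$. There is an $H$-equivariant line bundle $\cL_H$ such that every element of $\Pic^H(\Omega)$ is uniquely of the form
\[
\big[\cO(k)\otimes\cL_H^{\otimes i}\otimes\cO_\chi\big],\qquad k\in\Z,\quad 0\le i<m_H,\quad \chi\in\Hom(H,K^\times).
\]
Moreover $\cL_H^{\otimes m_H}\cong\cO_{\epsilon_H^{-1}}$, where $\epsilon_H(g)=\hdet(g)\cdot\big((-1)^{n-1}\pi\big)^{N_e\,v(\det g)/e}$, the second factor being omitted if $e=0$. In particular, for all $e\ge0$,
\begin{equation}\label{Ge}
\Pic^{G^{(e)}}(\Omega)\cong\Z\oplus\Z/(q^{\gcd(e,n)}-1)\Z\oplus\Hom\big(\pi^{e\Z}\times\cO_F^{\times\times},K^\times\big).
\end{equation}
\end{mainthm}

The remaining open subgroups are compact modulo the centre (Lemma~\ref{dich}). Such a group $H$ has finitely many orbits $O_1,\dots,O_r$ on the set $\cH$ of lines in $W$. In \S\ref{families} we attach to each $O_i$ an integer $d_i$ and a character $\tau_i\colon H\to F^\times$, by a finite computation.

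\begin{mainthm}\label{B}
Let $H\subset G$ be an open subgroup not containing $S$, and let $\mathbf e_1,\dots,\mathbf e_r$ be the standard basis of $\Z_p^r$. Then
\[
\Pic^H(\Omega)\cong\big(\Z\oplus\Hom(H,K^\times)\oplus\Z_p^r\big)\Big/\sum_{i=1}^r\Z\cdot(d_i,\tau_i^{-1},-\mathbf e_i),
\]
where $(k,\chi,0)$ corresponds to $\cO(k)\otimes\cO_\chi$. In particular,
\begin{equation}\label{G0}
\Pic^{G_0}(\Omega)\cong\Z_p\oplus\Z/(q^n-1)\Z\oplus\Hom(G_0,\cO_K^{\times\times}).
\end{equation}
\end{mainthm}

Now suppose that $F$ is a finite extension of $\Q_p$ and that $K=C$. There are two evident families of $S$-equivariant vector bundles. First, $S$ embeds into $\bS=\prod_{\sigma\colon F\to C}\SL_{n,C}$, the product over all $\Q_p$-embeddings. This group acts on $\PP_C$ through the factor of the inclusion $F\subset C$. Let $\bP\subset\bS$ be the stabiliser of a point $x$. An algebraic representation $V$ of $\bP$ gives a homogeneous bundle on $\PP_C$, whose restriction to $\Omega$ we call $\cE_V$. Second, let $D$ be the central division algebra over $F$ of invariant $1/n$, and $D^1$ the kernel of its reduced norm. The Drinfeld tower attaches a bundle $\cV_\rho$ to each finite-dimensional smooth representation $\rho$ of $D^1$.

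Choose a cocharacter $\omega$ of $\GL_{n,C}$ which fixes $x$ and satisfies $\det\circ\,\omega=\mathrm{id}$. For $a\in F^\times$, abbreviate $(\omega(\sigma a))_\sigma$ to $\omega(a)$. Put $D_H=\Nrd^{-1}(\det H)$, and let $d\in D_H$ act on $\bP$ by conjugation with $\omega(\Nrd d)^{-1}$. Let $\Rep(\bP\rtimes D_H)$ be the category of finite-dimensional $C$-representations which are algebraic on $\bP$, continuous on $D_H$ and smooth on $D^1$.

\begin{mainthm}\label{C}
Let $F$ be $p$-adic, let $K=C$, and let $H\subset G$ be a closed subgroup containing $S$. There is an exact tensor equivalence
\[
\Rep(\bP\rtimes D_H)\overset{\sim}{\longrightarrow}\Vect^H(\Omega).
\]
In particular, every $S$-equivariant vector bundle on $\Omega$ is a finite sum $\bigoplus_\rho\cE_{V_\rho}\otimes\cV_\rho$ over irreducible smooth representations $\rho$ of $D^1$, and the $V_\rho$ are unique up to isomorphism.
\end{mainthm}

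\begin{remarks}
(i) For $n=2$, the cases $e=1,2,0$ of \eqref{Ge} together with \eqref{G0} are the four parts of \cite[Thm.~A]{Lin}. We do not consider the condensed refinements which are also proved there.

(ii) Theorem~\ref{C} assumes neither a connection nor any finiteness. It also classifies the $S$-equivariant bundles at every level of the Drinfeld tower (Corollary~\ref{tower}).

(iii) Theorems~\ref{A} and \ref{B} hold for all $F$ and $K$. In rank greater than one, we do not treat fields of characteristic $p$ or groups which are compact modulo the centre.
\end{remarks}

Several ideas come from earlier work. Computing $\Pic^H(\Omega)$ through the Van der Put transform is Linden's strategy. For $n=2$, finite products like those of \S\ref{families} occur in \cite{AW,Lin}. A unit which is invariant modulo $N$-th powers occurs in Junger's equation for the first Drinfeld covering \cite{Ju2}. For $F=\Q_p$, a pro-\'etale counterpart of the pro-$p$ part of \eqref{G0} is studied by Barthel, Schlank, Stapleton and Weinstein \cite{BSSW}. Transferring bundles between the two period spaces goes back to \cite{Koh}. Geometric Sen theory is applied to the two towers in \cite{DRC}, and a related comparison for modules with flat connection comes from the de Rham stacks of \cite{ABLRS}.

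\subsection*{Overview of the Proof}
Every line bundle on $\Omega$ is trivial. Junger \cite{Ju1} proved this for $p$-adic $F$, and the appendix gives a proof in all characteristics. It follows that $\Pic^H(\Omega)$, modulo the classes of the $\cO(k)\otimes\cO_\chi$, embeds into $H^1(H,M)$, where $M$ is the group of $\Z$-valued distributions on $\cH$.

If $H$ is open and compact modulo the centre, then $H^1(H,M)=(\Z_p/\Z)^r$, and infinite products of linear forms realise every class. For $H=S$ the group is cyclic of order $q^n-1$. Two commuting diagonal matrices show that only the multiples of $q-1$ can be realised, and a root extraction over $F$ realises them. Theorem~\ref{A} follows by extending classes from $S$ to $H$.

For Theorem~\ref{C}, we take $x$ to be fixed by an elliptic torus. Suppose that this torus has a single weight on the fibre of a bundle. Transferred to the Lubin--Tate period space, the bundle has a Higgs field which must shift weights, and so vanishes. The transferred bundle is therefore algebraic, and easy to identify. An argument with the Lie algebra of $\bP$ reduces the general case to this one.

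\subsection*{Notation and Conventions}
Characters and cocycles are continuous. We write $\partial f$ for the cocycle $g\mapsto gf/f$, or $g\mapsto gf-f$ in additive notation. We normalise $|\pi|=q^{-1}$ and write $\|\cdot\|$ for maximum and supremum norms. The standard basis of $W$ is $z_1,\dots,z_n$. For $m\ge1$ let $G_m=1+\pi M_n(\cO_F)$. Its orbits on $\cH$ are the \emph{balls of level $m$}. The $G_0$-stable affinoids
\[
X_m=\{z\in\PP_K: |\ell(z)|\ge|\pi|^m\|\ell\|\,\|z\|\text{ for all }\ell\in W\},\qquad m\ge0,
\]
form an admissible covering of $\Omega$ \cite[\S1]{SS}. The \emph{subgroups} $\{f:\|f-1\|_{X_m}<\varepsilon\}$, for $\varepsilon\le1$, form a neighbourhood basis of $1$ in the complete group $\cO^\times(\Omega)$. So if $f_m\to1$, then $\prod_m f_m^{b_m}$ converges for arbitrary integers $b_m$.

\section{The Van der Put Transform}

By Theorem~\ref{pic} and \cite[\S3.1]{Lin}, we have $\Pic^H(\Omega)=H^1(H,\cO^\times(\Omega))$ for every closed $H\subset G$. Let $\cU$ be the group of nowhere vanishing sections on $\Omega$ of the bundles $\cO(k)$, $k\in\Z$. We call $k$ the degree, and regard $\cO^\times(\Omega)$ as an open subgroup of $\cU$. For any $f\in\cU$ of degree $k$, the cocycle $\partial f$ represents $\cO(k)$. We write $\cU_F$ for $\cU$ when $K=F$.

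Let $M$ be the group of finitely additive $\Z$-valued functions on the compact open subsets of $\cH$, with the topology of pointwise convergence.

\begin{theorem}[{Van der Put \cite{vdP2} for $n=2$; Gekeler \cite[\S\S3--4]{Gek}}]\label{units}
There is a continuous $G$-equivariant homomorphism $\dv\colon\cU\to M$ with kernel $K^\times$ which sends $0\neq\ell\in W$ to the Dirac distribution at $F\ell$. The total mass of $\dv f$ is the degree of $f$.
\end{theorem}

The references treat degree zero, which gives the stated form at once. Continuity holds because the value of $\dv f$ on a ball is the logarithm of a ratio of supremum norms of $f$ on two affinoids. Gekeler works over $C$. A function over $K$ which becomes constant over $C$ lies in $K$, as one sees by evaluating it at a point over an unramified extension and at the conjugates of that point.

For $x\in\cH$, normalise $\ell_x\in x$ as follows: in the order $z_2,\dots,z_n,z_1$, its first coefficient of maximal absolute value is $1$. The map $x\mapsto\ell_x$ is continuous. For $\nu\in M$, the Riemann products $\prod_B\ell_{x_B}^{\nu(B)}$, over finer and finer partitions of $\cH$ with $x_B\in B$, therefore converge to an element $\Pi(\nu)\in\cU_F$ (compare \cite{Geh}). The map $\Pi$ is a homomorphism, and $\dv\Pi(\nu)=\nu$. Define $u(g,x)\in F^\times$ by $g\ell_x=u(g,x)\ell_{gx}$. Then
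\begin{equation}\label{act}
g\,\Pi(\nu)=\Big(\lim\prod_Bu(g,x_B)^{\nu(B)}\Big)\,\Pi(g\nu).
\end{equation}

\begin{lemma}\label{basic}
Let $H$ be a closed subgroup of $G$ containing an open subgroup of $S$. Then $M^H=0$, and $(k,\chi)\mapsto[\cO(k)\otimes\cO_\chi]$ gives an exact sequence
\[
0\longrightarrow\Z\oplus\Hom(H,K^\times)\longrightarrow\Pic^H(\Omega)\overset{\dv}{\longrightarrow}H^1(H,M).
\]
\end{lemma}
\begin{proof}
The group $S\cap G_m$ is transitive on each ball of level $m$. So the value of an $H$-invariant distribution on a small ball is divisible by every power of $q$, and $M^H=0$. If $\dv c=\partial\nu$, then $c/\partial\Pi(\nu)$ takes values in $K^\times$ and is a character. This gives exactness in the middle. If $\chi\,\partial f=\partial f_0$ with $f_0$ of degree zero, then $\dv(f/f_0)\in M^H=0$. Hence $f/f_0$ is constant, $f$ has degree zero and $\chi=1$.
\end{proof}

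\section{Group Cohomology for Subgroups Compact Modulo the Centre}

\begin{lemma}\label{dich}
An open subgroup $H\subset G$ which does not contain $S$ has compact image in $\mathrm{PGL}_n(F)$.
\end{lemma}
\begin{proof}
By a theorem of Tits, every proper open subgroup of $S$ is compact \cite{Pra}. Hence the $\cO_F$-span of $H\cap S$ is a lattice in $M_n(F)$. It is stable under conjugation by $H$, so the image of $H$ is bounded. This image is open, hence closed.
\end{proof}

\subsection{Families Indexed by $\Z_p$}\label{families}
Let $H$ be as in the lemma. The group $H\cap G_m$ has finitely many $H$-conjugates, so their intersection $H_m$ is an open normal pro-$p$ subgroup of $H$. Fix an $H$-orbit $O\subset\cH$, which is compact and open. Put $Y_m=H_m\backslash O$ and $d=|Y_1|$. All fibres of $Y_m\to Y_1$ have the same size $p_m$, a power of $p$. We have $p_1=1$ and $p_m\to\infty$. Put $a_m=p_{m+1}/p_m$.

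For $y\in Y_m$, choose a form $\ell_y$ whose line lies in $y$. Do this so that $\ell_{y'}\in H_m\ell_y$ whenever $y'\in Y_{m+1}$ lies over $y$. Eigenvalues in $F$ of elements of $G_1$ are principal units. So for $g\in H$ and $y\in Y_1$ there is a unique $t(g,y)\in\pi^\Z\mu_{q-1}$ with
\[
g\ell_y\in t(g,y)\,\cO_F^{\times\times}\,H_1\ell_{gy}.
\]
Then $\tau(g)=\prod_{y\in Y_1}t(g,y)$ is a character of $H/H_1$. For $O=O_i$, the pair $(d,\tau)$ is the pair $(d_i,\tau_i)$ of Theorem~\ref{B}. Put
\[
f_m=\prod_{y\in Y_m}\ell_y\in\cU_F,\qquad c_m=\tau^{-p_m}\,\partial f_m .
\]

\begin{lemma}\label{conv}
We have $f_{m+1}/f_m^{a_m}\to1$, and $c_m\to1$ uniformly on $H$.
\end{lemma}
\begin{proof}
Let $\cN_k\subset\cO^\times(\Omega)$ be generated by the $h\ell/\ell$ with $h\in H_k$ and $0\neq\ell\in W$. This subgroup is $H$-stable. The $\cN_k$ shrink to $1$, since $\|h\ell/\ell-1\|_{X_m}\le|\pi|^{k-m}$. The first claim follows from $f_{m+1}/f_m^{a_m}\in\cN_m$.

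Let $y'\in Y_k$ lie over $y\in Y_1$. Then $g\ell_{y'}\in t(g,y)\cO_F^{\times\times}H_k\ell_{gy'}$. Multiplying over all $y'$ gives $c_k(g)\in\cO_F^{\times\times}\cN_k$. For $m\ge k$ we have $f_m\in f_k^{p_m/p_k}\cN_k$, so $c_m(g)\in(\cO_F^{\times\times})^{p_m/p_k}\cN_k$. Now take first $k$ and then $m$ large.
\end{proof}

For every sequence $b=(b_m)$ of integers we thus obtain a cocycle $c_b=\prod_mc_m^{b_m}$.

\begin{proposition}\label{jO}
The class of $c_b$ depends only on $\sum_mb_mp_m\in\Z_p$. This defines a homomorphism $j_O\colon\Z_p\to\Pic^H(\Omega)$ with $j_O(1)=[\cO(d)\otimes\cO_{\tau^{-1}}]$.
\end{proposition}
\begin{proof}
Every $p$-adic integer is such a sum. Suppose that $\sum_m b_mp_m=0$. Then $t_m=-p_m^{-1}\sum_{k<m}b_kp_k$ lies in $\Z_p\cap\Z[1/p]=\Z$. We have $t_1=0$ and $b_m=t_m-a_mt_{m+1}$. By Lemma~\ref{conv},
\[
c_b=\prod_m\big(c_{m+1}/c_m^{a_m}\big)^{t_{m+1}}=\partial\prod_m\big(f_{m+1}/f_m^{a_m}\big)^{t_{m+1}},
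\]
and the last product converges in $\cO^\times(\Omega)$.
\end{proof}

\subsection{Group Cohomology of Distributions}
Let $M(O)=\varprojlim_m\Z[Y_m]$ be the group of distributions supported on $O$.

\begin{proposition}\label{HMO}
The map $\dv\circ j_O$ induces an isomorphism $\Z_p/\Z\to H^1(H,M(O))$.
\end{proposition}
\begin{proof}
Let $c$ be a cocycle with values in $M(O)$. For a scalar matrix $z\in H$ we have $c(z)\in M^H=0$, so $c$ factors through a compact quotient of $H$. A compact group has no non-zero homomorphism to $\Z$. By Shapiro's lemma, the image of $c$ in $\Z[Y_m]$ is therefore $\partial\nu_m$ for some $\nu_m$, unique up to multiples of $\sum_{y\in Y_m}[y]$. The total masses of the $\nu_m$ define an element
\[
w(c)\in R:=\varprojlim_m\Z/dp_m\Z .
\]
If $c=\partial\nu$, then $w(c)=\nu(O)\in\Z$. Conversely, if $w(c)\in\Z$, we can give every $\nu_m$ the mass $w(c)$. The $\nu_m$ are then compatible, and $c$ is a coboundary. So $w$ embeds $H^1(H,M(O))$ into $R/\Z$.

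For $k\ge m$, the image of $\dv f_k$ in $\Z[Y_m]$ is invariant. For $c=\dv c_b$ we may therefore take for $\nu_m$ the image of $\sum_{k<m}b_k\dv f_k$, of mass $d\sum_{k<m}b_kp_k$. Thus $w\circ\dv\circ j_O$ is induced by the first map in the exact sequence $0\to\Z_p\overset{d}{\to}R\to\Z/d\Z\to0$. That map induces an isomorphism $\Z_p/\Z\to R/\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Proposition~\ref{jO}, the maps $j_{O_i}$ define a homomorphism from the displayed quotient to $\Pic^H(\Omega)$. That quotient is an extension of $(\Z_p/\Z)^r$ by $\Z\oplus\Hom(H,K^\times)$. Since $M=\bigoplus_iM(O_i)$, Lemma~\ref{basic} and Proposition~\ref{HMO} show that the homomorphism is bijective.

For $H=G_0$ we have $r=1$, $H_m=G_m$ and $d=N$. Write $j=j_\cH$. Choose the $\ell_y$ of norm one. The reduction of $f_1$ is a non-zero multiple of the Moore determinant $\det(z_i^{q^{k-1}})_{i,k}$, so $\tau=\hdet$. The reduction of a character of $G_0$ has order prime to $p$. It kills $G_1$ and the elementary matrices, and therefore
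\[
\Hom(G_0,K^\times)=\langle\hdet\rangle\oplus\Hom(G_0,\cO_K^{\times\times}).
\]
The second summand splits off from the presentation. The class $L=j(1/N)[\cO(-1)]$ has order $N$ in $\Z_p/\Z$ and satisfies $L^N=\hdet^{-1}$, so it has order $Q$. Together with $j(\Z_p)$ it generates the remaining summand. Finally, the presentation shows that $j$ is injective, so $j(\Z_p)$ is torsion-free. This proves \eqref{G0}.
\end{proof}

\section{Lifting of Cohomology Classes}

\subsection{A Torsion Class for $G^0$}
Let $\eta$ be the $\Z[1/p]$-valued distribution on $\cH$ which gives each ball of level $m$ the mass $q^{-(n-1)(m-1)}$. For $g\in G$ and a small neighbourhood $B$ of a line $F\ell$, the change of variables formula gives
\begin{equation}\label{RN}
\eta(gB)=|\det g|\,\big(\|\ell\|/\|g\ell\|\big)^n\,\eta(B).
\end{equation}
Hence $g\eta\equiv q^{v(\det g)}\eta$ as distributions with values in $\Z[1/p]/Q=\Z/Q\Z$.

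Take $H=G_0$ in \S\ref{families}, so that $p_m=q^{(n-1)(m-1)}$. For the $\ell_y$, $y\in Y_m$, choose the forms of norm one whose first unit coefficient is $1$ and whose other coefficients are sums $\sum_{0\le i<m}\theta_i\pi^i$ with $\theta_i\in\mu_{q-1}\cup\{0\}$. Define
\[
f=f_1\prod_{m\ge1}\big(f_{m+1}/f_m^{q^{n-1}}\big)^{q^m}\in\cU_F,\qquad \xi=\dv f .
\]
Then $f$ has degree $N$, and $\xi$ is invariant under diagonal matrices with entries in $\mu_{q-1}$. The partial product over $m<k$ equals $f_k^{q^{k-1}}\prod_{m<k}f_m^{-Qq^{m-1}}$, and the divisors of the other factors vanish on balls of level $k$. It follows that
\begin{equation}\label{fprop}
\xi\equiv\eta\pmod Q,\qquad\text{and}\qquad \partial f=\hdet\cdot\Big(\prod_mc_m^{-q^{m-1}}\Big)^Q\quad\text{on }G_0 .
\end{equation}
For $g\in G$ with $e=v(\det g)\ge0$, the distribution $g\xi-q^e\xi$ is divisible by $Q$. So we can write
\begin{equation}\label{eps}
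gf=\epsilon(g)\,f^{q^e}\gamma_g^Q,\qquad\epsilon(g)\in F^\times,\quad\gamma_g\in\cU_F .
\end{equation}
Here $\gamma_g$ has degree $-N_e$. As $M$ is torsion-free, $\epsilon(g)$ is well defined in $F^\times/F^{\times Q}$. In this group, $\epsilon(gh)=\epsilon(g)^{q^{v(\det h)}}\epsilon(h)$.

In particular $\epsilon$ is a homomorphism on $G^0=SG_0$. It is trivial on the perfect group $S$, so it equals $\hdet$ by \eqref{fprop}. Hence $\partial f=\hdet\cdot\beta^Q$ on $G^0$, for some function $\beta$ with values of degree zero in $\cU_F$. The only $Q$-th roots of unity in $\cU_F$ are the elements of $\mu_{q-1}$. Therefore $\alpha=\beta^{q-1}$ is well defined and satisfies the cocycle identity. By \eqref{fprop} it is continuous on the open subgroup $G_0$, hence everywhere. We define the $G^0$-equivariant line bundle $\cL$ by $[\cL]=[\alpha]\,[\cO(-1)]$. By construction,
\begin{equation}\label{Lprop}
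\alpha^N=\hdet^{-1}\partial f,\qquad[\cL]^N=\hdet^{-1},\qquad\dv\alpha=(q-1)\kappa,\quad\text{where }\kappa=\partial\xi/Q .
\end{equation}
Since $-\sum_mq^{m-1}p_m=1/Q$, we have $[\cL\otimes\cO(1)]=j(1/N)$ on $G_0$. Thus the generators in \eqref{G0} have the same shape as those of \cite{Lin}.

Let $B_1\subset\cH$ be the ball of level $1$ around $Fz_1$. It consists of the lines $[x_1:x']$ with $|x_1|>\|x'\|$.

\begin{lemma}\label{epslem}
After multiplying $f$ by an element of $F^\times$, we have $\epsilon(g)=\hdet(g)\big((-1)^{n-1}\pi\big)^{N_e}$ in $F^\times/F^{\times Q}$ whenever $v(\det g)=e\ge0$.
\end{lemma}
\begin{proof}
By the product rule for $\epsilon$, it suffices to treat $s=\operatorname{diag}(\pi,1,\dots,1)$. Rescaling $f$ changes $\epsilon(s)$ by an arbitrary $(q-1)$-st power. So we need only compute $\epsilon(s)$ modulo such powers, which include the principal units. Modulo these, $\epsilon(s)$ is the constant in \eqref{act} for $g=s$ and $\nu=\xi$.

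We have $u(s,x)=1$ outside $B_1$ and $u(s,x)=\pi$ on $s^{-1}B_1$. The rest of $B_1$ consists of the $[1:x']$ with $\|x'\|=|\pi|$, and there $u(s,x)$ is the first coordinate of $x'$ of maximal absolute value. For $\theta\in\mu_{q-1}$, the part of this set where $u(s,x)\in\pi\theta\cO_F^{\times\times}$ has $\eta$-mass $N_{n-1}q^{1-n}\equiv n-1\pmod{q-1}$. Since $\eta(B_1)=1$, we obtain $\epsilon(s)\equiv\pi\big(\prod_\theta\theta\big)^{n-1}\equiv(-1)^{n-1}\pi$.
\end{proof}

\subsection{$\SL_n(F)$-equivariant Line Bundles}

\begin{proposition}\label{HSM}
The group $H^1(S,M)$ is cyclic of order $Q$, generated by $[\kappa]$.
\end{proposition}
\begin{proof}
Let $c$ be a cocycle. We first show that $c=\partial\nu$ for a $\Q$-valued distribution $\nu$. Put $S_0=S\cap G_0$ and $\nu_0=-\int_{S_0}c(k)\,dk$, for the Haar measure of mass one. This is $\Q$-valued, because $k\mapsto c(k)(B)$ is locally constant. The cocycle $c'=c-\partial\nu_0$ vanishes on $S_0$, so $c'(kgk')=kc'(g)$ for $k,k'\in S_0$. Thus $c'(g)$ is invariant under $S_0\cap gS_0g^{-1}$, and $c'(g)=\phi_g\eta$ for a locally constant function $\phi_g$.

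Let $P\subset S$ be the stabiliser of $x_0=Fz_1$, and put $\delta(g)=|g_{11}|^n$ on $P$. By \eqref{RN}, the function $\psi(g)=\phi_g(x_0)$ on $P$ satisfies $\psi(gh)=\psi(g)+\delta(g)\psi(h)$. On $\ker\delta$ it is a locally constant homomorphism to $\Q$. It vanishes there, since $\ker\delta$ is generated by compact subgroups. As $P/\ker\delta\cong\Z$, we get $\psi=\lambda(\delta-1)$ for some $\lambda\in\Q$. Replace $c'$ by $c'-\lambda\,\partial\eta$, which still vanishes on $S_0$. Now $\phi_g(x_0)=0$ for all $g\in PS_0=S$. So $\phi_g(kx_0)=\phi_{k^{-1}g}(x_0)=0$ for all $k\in S_0$, and $c'=0$.

Thus $c=\partial\nu$, and $\nu$ is $S$-invariant modulo $\Z$. By $S_0$-invariance, $\nu\equiv\varphi\circ\eta$ for a homomorphism $\varphi\colon\Z[1/p]\to\Q/\Z$. Applying \eqref{RN} to $b=\operatorname{diag}(\pi,\pi^{-1},1,\dots,1)$ and small balls around $x_0$ shows that $\varphi$ kills $Q\Z[1/p]$. Hence $\nu\in k\xi/Q+M$ for some $k\in\Z$, and $[c]=k[\kappa]$. Finally, \eqref{RN} shows that no non-zero $\Q$-valued distribution is $S$-invariant. So $k[\kappa]=0$ exactly when $k\xi/Q\in M$, that is, when $Q\mid k$.
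\end{proof}

\begin{proposition}\label{PicS}
The image of $\Pic^S(\Omega)$ in $H^1(S,M)$ is generated by $(q-1)[\kappa]$. Consequently $\Pic^S(\Omega)\cong\Z\oplus\Z/N\Z$, with generators $\cO(1)$ and $\cL$.
\end{proposition}
\begin{proof}
By \eqref{Lprop} and Lemma~\ref{basic}, it suffices to show that $q-1$ divides $k$ whenever $k[\kappa]$ lies in the image. In that case, after multiplying by a suitable $\partial\Pi(\nu)$, we have a cocycle $c\colon S\to\cO^\times(\Omega)$ with $\dv c=k\kappa$.

Let $\zeta$ generate $\mu_{q-1}$, and put $a=\operatorname{diag}(\zeta,1,\dots,1)$. Since $a\xi=\xi$, the cocycle $g\mapsto a\,c(a^{-1}ga)$ has the same divisor as $c$. Their quotient is a character of $S$, hence trivial. As $a$ commutes with the matrix $b$ above, it fixes $c(b)$. Now $u(a,x)$ equals $\zeta$ on $B_1$ and $1$ elsewhere. So \eqref{act} gives $\zeta^{k\kappa(b)(B_1)}=1$.

We have $b^{-1}B_1\subset B_1$ and $\eta(b^{-1}B_1)=q^{-n}$. The group $\langle a\rangle$ acts freely on $B_1\setminus b^{-1}B_1$. Let $Y$ be a compact open fundamental domain. Then $\eta(Y)=Nq^{-n}$, so $\xi(Y)\equiv N\pmod Q$. Therefore
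\[
\kappa(b)(B_1)=-(q-1)\xi(Y)/Q=-\xi(Y)/N\equiv-1\pmod{q-1},
\]
and $\zeta^k=1$.
\end{proof}

\subsection{Subgroups Containing $\SL_n(F)$}

\begin{proof}[Proof of Theorem~\ref{A}]
The $S$-invariant units are constant by Lemma~\ref{basic}. Hence a cocycle of $H$ which is trivial on $S$ is a character. By Proposition~\ref{PicS}, restriction to $S$ thus gives an injection
\begin{equation}\label{inj}
\Pic^H(\Omega)\big/\big(\Z\oplus\Hom(H,K^\times)\big)\longrightarrow\Z/N\Z .
\end{equation}
If $e=0$, we take $\cL_H=\cL$ and are done.

Let $e>0$. Write $H=H^0\rtimes h^\Z$ with $H^0=H\cap G^0$ and $v(\det h)=e$. By Lemma~\ref{epslem}, $hf=\epsilon_H(h)f^{q^e}\gamma^Q$ for some $\gamma\in\cU_F$. For a cocycle $c$, put $(h^*c)(g)=h\,c(h^{-1}gh)$. Then $h^*\partial f=(\partial f)^{q^e}(\partial\gamma)^Q$. By the definition of $\alpha$,
\begin{equation}\label{conj}
h^*\alpha=\alpha^{q^e}\,\partial\gamma^{q-1},\qquad\text{and so}\qquad h^*[\cL]=[\cL]^{q^e}.
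\end{equation}
Suppose that a class on $H$ has image $i$ under \eqref{inj}. Its restriction to $H^0$ has the form $[\cO(k)\otimes\cL^{\otimes i}\otimes\cO_\chi]$ and is fixed by $h^*$. Both $\cO(k)$ and $\chi$ are fixed, since $\chi$ factors through the determinant. On $H^0$ the class $[\cL]$ has order $tN$. Hence $tN$ divides $i(q^e-1)$, which means that $N/m_H$ divides $i$.

Conversely, put $i=N/m_H$ and $l=(q^e-1)/m_H$, so that $t\mid l$. The element $w=f^l\gamma^{i(q-1)}$ has degree zero. By \eqref{Lprop} and \eqref{conj}, on $H^0$ we have
\[
h^*\alpha^i/\alpha^i=\alpha^{Nl}\,\partial\gamma^{i(q-1)}=\partial w .
\]
This is exactly the condition for $\alpha^i$ to extend to a cocycle $\alpha_H$ of $H$ with $\alpha_H(h)=w$. Since $w^{m_H}=\epsilon_H(h)^{-1}hf/f$, we have $\alpha_H^{m_H}=\epsilon_H^{-1}\partial f$ on all of $H$. So $[\cL_H]=[\alpha_H][\cO(-i)]$ has the required properties.

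For $H=G^{(e)}$ we have $t=q-1$ and $m_H=N_{\gcd(e,n)}$, which divides $N_e$. After twisting $\cL_H$ by a character of $H/H^0$, we may therefore assume that $[\cL_H]^{m_H}=\hdet^{-1}$. Then $[\cL_H]$ has order $q^{\gcd(e,n)}-1$. As $\det H=\mu_{q-1}\times\pi^{e\Z}\times\cO_F^{\times\times}$, this gives \eqref{Ge}.
\end{proof}

\section{Equivariant Vector Bundles}

In this section $F$ is $p$-adic and $K=C$. Identify $W$ with a field extension $E$ of $F$ of degree $n$. An $F$-embedding $E\to C$ defines a point of $\Omega(C)$, fixed by the group $T\subset S$ of elements of $E$ of norm one. We take this point as $x$; any other choice is conjugate to it under $\bS$. Put $\fg=\Lie\bS=\Lie(S)\otimes_{\Q_p}C$ and $\fp=\Lie\bP$. Then $\ft=\Lie(T)\otimes_{\Q_p}C$ is a Cartan subalgebra of $\fg$ contained in $\fp$. By a \emph{weight} we always mean a generalised weight of $\ft$.

\subsection{The Two Towers and the Higgs Field}
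We use two known results. A \emph{v-bundle} is a vector bundle for the v-topology, or equivalently for the completed structure sheaf on the pro-\'etale site.

\begin{theorem}[{\cite{Fal,FGL}, \cite[\S7]{SW}}]\label{towers}
Let $\Lambda=\{(g,d)\in G\times D^\times:\det g\cdot\Nrd d=1\}$. Let $D^\times$ act on $\PP'=\PP^{n-1}_C$ through $D\otimes_FC\cong M_n(C)$. There is a perfectoid space $\cM$ over $C$ with a continuous action of $\Lambda$ and equivariant maps $\Omega\leftarrow\cM\to\PP'$. The first is a pro-\'etale $D^1$-torsor and the second a pro-\'etale $S$-torsor.
\end{theorem}

Here $\cM$ is a fibre of the determinant map on the Lubin--Tate space at infinite level. See \cite{Str} for the action on the set of these fibres; our $W$ is dual to the trivialised rational Tate module.

\begin{theorem}[{Rodr\'iguez Camargo \cite{RC}; \cite[Thm.~4.8]{Heu}}]\label{higgs}
Every v-bundle $\cV$ on a smooth rigid space $X$ over $C$ carries a linear map $\theta\colon\cV\to\cV\otimes\Omega^1_X(-1)$, functorial in $\cV$ and $X$. It vanishes if and only if $\cV$ comes from an analytic vector bundle. \'Etale locally on $X$, there is an analytic Higgs bundle which becomes isomorphic to $(\cV,\theta)$ on a toric perfectoid cover.
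\end{theorem}

The symbol $(-1)$ here is a Tate twist, which plays no role for us. An equivariant v-bundle is a v-bundle on the quotient stack. Analytic bundles on a smooth rigid space embed fully faithfully into v-bundles. For them the two notions of equivariance agree: both say that, locally, the matrix cocycle of a compact open subgroup is continuous. By descent, Theorem~\ref{towers} gives a tensor equivalence
\begin{equation}\label{transfer}
\{S\text{-equivariant v-bundles on }\Omega\}\simeq\{D^1\text{-equivariant v-bundles on }\PP'\}.
\end{equation}
For smooth $\rho$, the bundle $\cO_{\PP'}\otimes\rho$ corresponds to $\cV_\rho=(\cO_\cM\otimes\rho)^{D^1}$, which is analytic by finite \'etale descent.

Choose $\tilde x\in\cM(C)$ over $x$, with image $y\in\PP'(C)$. The stabiliser of $\tilde x$ in the compact group $T\times D^1$ is closed. By the torsor properties it is the graph of an injective continuous homomorphism $\iota\colon T\to D^1$, and $\iota(T)$ fixes $y$. Corresponding bundles in \eqref{transfer} have isomorphic fibres at $x$ and $y$, as representations of $T$.

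The Lie algebra of $\iota(T)$ is commutative, so it lies in the trace zero part of a maximal subfield of $D$. Both have dimension $(n-1)[F:\Q_p]$ over $\Q_p$, so they coincide. Thus $\iota$ identifies $\ft$ with a Cartan subalgebra of $\fg'=\Lie(D^1)\otimes_{\Q_p}C$. It follows that the weights on the cotangent spaces at $x$ and $y$ are roots. In particular they are non-zero.

\begin{lemma}\label{dense}
A germ of an analytic function at $z\in\Omega(C)$ which vanishes on the orbit $Sz$ is zero. The same holds for $D^1$ acting on $\PP'$.
\end{lemma}
\begin{proof}
The map $A\mapsto\exp(A)z$ is a submersion at $0\in\fg$. The pullback of the germ is a convergent power series which vanishes near $0$ on the $\Q_p$-form $\Lie S$ of $\fg$. Hence it is zero. The second case is identical.
\end{proof}

\subsection{Bundles with a Single Weight}

\begin{lemma}\label{analytic}
An equivariant v-bundle on $\Omega$ or $\PP'$, whose fibre at $x$ or $y$ respectively has only one weight, is analytic.
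\end{lemma}
\begin{proof}
By functoriality $\theta$ is equivariant. Its fibre at the given point is a $\ft$-linear map between spaces with no weight in common, so it is zero. Hence $\theta$ vanishes on the whole orbit. An \'etale map is a local isomorphism at each $C$-point. So the local description in Theorem~\ref{higgs} and Lemma~\ref{dense} show that $\theta$ vanishes near the point. By the identity theorem on connected \'etale charts, it vanishes on the whole connected space.
\end{proof}

\begin{proposition}\label{key}
If $\cE\in\Vect^S(\Omega)$ and $\cE_x$ has only one weight, then $\cE\cong\cO(k)\otimes\cV_\rho$ for some $k\in\Z$ and some smooth representation $\rho$ of $D^1$.
\end{proposition}
\begin{proof}
Let $\cF$ correspond to $\cE$ under \eqref{transfer}. It is analytic by Lemma~\ref{analytic}, hence algebraic by GAGA. Choose $m$ such that $\cF(m)$ is globally generated, and put $R=H^0(\PP',\cF(m))$. This is a finite-dimensional continuous representation of $D^1$. Its derivative integrates to the simply connected semisimple group $\bS'$ with Lie algebra $\fg'$. The two actions on $R$ agree on an open subgroup $U\subset D^1$, which is Zariski dense in $\bS'$. So the kernel of $R\otimes\cO\to\cF(m)$ is stable under $\bS'$. This makes $\cF$ an $\bS'$-homogeneous bundle, compatibly with the action of $U$.

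The fibre $\cF_y$ is now an algebraic representation of a parabolic subgroup with only one weight. All root subgroups act trivially on it, so it is a sum of copies of one character. Hence $\cF$ is $U$-equivariantly a sum of copies of some $\cO_{\PP'}(l)$. Then $\rho=H^0(\PP',\cF(-l))$ is smooth, and $\cF\cong\cO_{\PP'}(l)\otimes\rho$.

If the weight of $\cE_x$ is zero, then $l=0$ and $\cE\cong\cV_\rho$. In general, $\cO_{\PP'}(l)$ corresponds to a line bundle on $\Omega$, which is analytic by Lemma~\ref{analytic}. By Proposition~\ref{PicS}, this line bundle differs from some $\cO(k)$ by a torsion class. So $\cE\otimes\cO(-k)$ has weight zero, and the previous case applies.
\end{proof}

\subsection{The Classification}
By Lemma~\ref{dense}, an $S$-stable closed analytic subset of $\Omega$ is empty or all of $\Omega$. Morphisms in $\Vect^S(\Omega)$ therefore have constant rank. So this category is abelian, and $\cE\mapsto\cE_x$ is exact and faithful.

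A continuous homomorphism from a $p$-adic Lie group to the units of a Banach algebra is locally $\Q_p$-analytic \cite[III.8.1]{Bou}. Hence $\fg$ acts on every $\cE\in\Vect^S(\Omega)$, and the action obeys the Leibniz rule. The kernel of the map from $\cO\otimes\fg$ to the tangent bundle is the homogeneous bundle $\cE_\fp$. It thus acts $\cO$-linearly on $\cE$, through an equivariant map $\cE_\fp\otimes\cE\to\cE$. This makes $\cE_x$ a $\fp$-module, extending the action of $\ft$. For an ideal $\mathfrak a\subset\fp$, put
\[
\cE^{\mathfrak a}=\ker\big(\cE\to\cE_{\mathfrak a}^\vee\otimes\cE\big).
\]
This is an equivariant subbundle with fibre $(\cE_x)^{\mathfrak a}$.

On the fibre of $\cE_V$, the action of $\fp$ is the derivative of $V$. On the fibre of $\cV_\rho$ it is zero, because $\ft$ acts by zero and generates $\fp$ as an ideal.

\begin{lemma}\label{lie}
For every finite-dimensional $\fp$-module $V'$, there is an algebraic representation $V$ of $\bP$ which is isomorphic to $V'$ as a $[\fp,\fp]$-module.
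\end{lemma}
\begin{proof}
Choose a Borel subalgebra between $\ft$ and $\fp$. All simple coroots but one lie in $\mathfrak{sl}_2$-subalgebras of $\fp$, so they act on $V'$ semisimply with integer eigenvalues. The remaining one, $h$, satisfies $\fp=[\fp,\fp]\oplus Ch$.

Fix representatives for $C/\Z$, and write $\bar a$ for the representative of $a\in C$. Let $A$ be the operator $h-a+\bar a$ on the generalised $a$-eigenspace of $h$ in $V'$. Since $\operatorname{ad}h$ is semisimple with integer eigenvalues, $A$ commutes with $\fp$. So we obtain a new $\fp$-module by letting $h$ act as $h-A$ and keeping the action of $[\fp,\fp]$. On it all simple coroots are semisimple with integer eigenvalues. As $\bS$ is simply connected, this module integrates to $\bP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\mathcal Y$ be the space of pairs $(s,z)\in\bS^{\mathrm{an}}\times\cM$ such that $z$ lies over $sx$. It is an $S$-equivariant $\bP\times D^1$-torsor over $\Omega$. It defines an exact tensor functor
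\[
\Phi\colon\Rep(\bP\times D^1)\longrightarrow\Vect^S(\Omega),\qquad V\boxtimes\rho\longmapsto\cE_V\otimes\cV_\rho .
\]
Every object of the source is a direct sum of such $V\boxtimes\rho$.

\emph{Full faithfulness.} By duality, it suffices to compare invariants. An $S$-invariant section of $\cE_V\otimes\cV_\rho$ is killed by $\fg$. So it lies in $(\cE_V\otimes\cV_\rho)^\fp=V^\bP\otimes\cV_\rho$. By \eqref{transfer},
\[
\Gamma(\Omega,\cV_\rho)^S=\Gamma(\PP',\cO\otimes\rho)^{D^1}=\rho^{D^1},
\]
as required.

\emph{Essential surjectivity.} Given $\cE$, apply Lemma~\ref{lie} to $\cE_x$ to obtain $V$, and put $\cG=(\cE_V^\vee\otimes\cE)^{[\fp,\fp]}$. The fibre $\cG_x=\Hom_{[\fp,\fp]}(V,\cE_x)$ contains an isomorphism. Hence the evaluation map $\cE_V\otimes\cG\to\cE$ is surjective.

The quotient $\fp/[\fp,\fp]$ is the trivial one-dimensional representation of $\bP$. A generator of it therefore acts on $\cG$ by an equivariant endomorphism. This endomorphism satisfies a polynomial equation over $C$, since the fibre functor is faithful. So $\cG$ is the direct sum of its generalised eigenbundles, and each of them has only one weight. By Proposition~\ref{key}, $\cG$ lies in the essential image of $\Phi$.

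Thus $\cE$ is a quotient of some $\Phi(R_0)$. Applying this to the kernel, we see that $\cE$ is the cokernel of a map $\Phi(R_1)\to\Phi(R_0)$. Since $\Phi$ is full and exact, $\cE$ lies in its essential image. This proves the theorem for $H=S$.

\emph{General $H$.} Let $\Lambda_H=\{(g,d)\in\Lambda:g\in H\}$ act on $\mathcal Y$ by
\[
(g,d)\cdot(s,z)=\big(g\,s\,\omega(\det g)^{-1},\,(g,d)z\big).
\]
Together with the action of $\bP$, this gives an action of $\bP\rtimes\Lambda_H$. This group has the normal subgroups $S$ and $\bP\times D^1$, with quotients $\bP\rtimes D_H$ and $H$ respectively.

Let $\cA$ be the $\cO_\Omega$-algebra of functions on $\mathcal Y$ which are algebraic along $\bP$ and smooth along $D^1$. It is the union of continuous $\Lambda_H$-equivariant vector bundles $\cA_i$, obtained by bounding the degree in the entries of $s$ and the level of $z$. By sections of $\cA$ we mean sections of some $\cA_i$. We have $\Phi(R)=(R\otimes\cA)^{\bP\times D^1}$ and $\Phi(R)\otimes\cA=R\otimes\cA$. Full faithfulness gives $\Gamma(\Omega,\cA)^S=C$. So the quasi-inverse of $\Phi$ is $\Psi(\cE)=\Gamma(\Omega,\cE\otimes\cA)^S$.

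By these formulas, an action of $\bP\rtimes D_H$ on $R$ induces an action of $H$ on $\cE=\Phi(R)$, and conversely. The two constructions are inverse to each other, since each makes $R\otimes\cA\cong\cE\otimes\cA$ equivariant for $\bP\rtimes\Lambda_H$. For large $i$ we have $\cE\subset R\otimes\cA_i$ and $R\subset\Gamma(\Omega,\cE\otimes\cA_i)$. Hence $\Lambda_H$ acts continuously on $R$ if and only if it does so on $\cE$. As $\Lambda_H\to H$ and $\Lambda_H\to D_H$ are open surjections, the two continuity conditions correspond.
\end{proof}

\begin{corollary}\label{tower}
For an open subgroup $U\subset D^1$, let $\Sigma_U=\cM/U$ be the corresponding Drinfeld covering. Then $\Vect^S(\Sigma_U)\simeq\Rep(\bP\times U)$, with $U$ acting smoothly. In particular $\Pic^S(\Sigma_U)\cong\Z\oplus\Hom(U,C^\times)$.
\end{corollary}
\begin{proof}
The map $\Sigma_U\to\Omega$ is finite \'etale. Let $B$ be the algebra of functions $D^1/U\to C$. Pushforward identifies $\Vect^S(\Sigma_U)$ with the $\Phi(B)$-modules in $\Vect^S(\Omega)$. The $B$-modules in $\Rep(\bP\times D^1)$ are the representations of $\bP\times U$. Finally, $\bP$ has character group $\Z$, and characters of $U$ are smooth because $\Lie U$ is perfect.
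\end{proof}

\appendix
\section{The Picard Group of $\Omega$}

\begin{theorem}\label{pic}
For all $F$, $K$ and $n$, we have $\Pic(\Omega)=0$.
\end{theorem}

We follow the plan of Junger's proof for $p$-adic $F$ \cite{Ju1}, which uses the coverings of \cite{SS}. Lemmas~\ref{a1} and \ref{a4} replace his uses of the logarithm. For $r\in q^\Q$, let $\cO^{<r}$ be the sheaf of functions of absolute value less than $r$. Put $\cO^{\times\times}=1+\cO^{<1}$ and $\cQ=\cO^\times/\cO^{\times\times}$. Call a finite product of closed unit discs and unit circles a \emph{box}. By Van der Put \cite[\S3]{vdP1}, the sheaves $\cO^{<r}$ and the constant sheaves are acyclic on boxes, over any complete field.

\begin{lemma}\label{a1}
If all $\cO^{<r}$ are acyclic on a reduced affinoid $X$, then $H^1(X,\cO^{\times\times})=0$.
\end{lemma}
\begin{proof}
A class is given by a line bundle $L$ with generators $e_i$ on a finite affinoid covering, such that $\|e_i/e_k-1\|<r$ for some $r<1$. Define subsheaves $L^{<s}$ by declaring $|e_i|=1$. Then $L^{<s}/L^{<rs}\cong\cO^{<s}/\cO^{<rs}$ is acyclic, so $H^1(L^{<rs})\to H^1(L^{<s})$ is surjective. On the other hand, $L$ is a direct summand of some $\cO^l$. So for large $k$ the inclusion $L^{<r^ks}\to L^{<s}$ factors through some $(\cO^{<s'})^l$. Hence $H^1(L^{<s})=0$. The $e_i$ glue to a section of $L/L^{<1}$. It lifts to a global section of $L$, which trivialises the class.
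\end{proof}

\begin{lemma}\label{a2}
The sheaf $\cQ$ is acyclic on every box $X$. The group $\cQ(X)$ is the product of $K^\times/\cO_K^{\times\times}$ and the group of monomials in the circle variables.
\end{lemma}
\begin{proof}
A disc or circle has trivial Picard group and cohomological dimension one. In this case the claim follows from Lemma~\ref{a1}, over any complete field. In general, let $\phi\colon X\to X'$ forget one variable. The sheaf $\cQ$ is overconvergent, with stalk $L^\times/\cO_L^{\times\times}$ at an analytic point with completed residue field $L$. So it restricts to the sheaf $\cQ$ on each fibre of $\phi$. For overconvergent sheaves, the stalks of the higher direct images are the cohomology groups of the fibres \cite[\S2]{vdP1}, \cite[\S2.7]{dJvdP}. Hence $R\phi_*\cQ$ is $\cQ$ for a disc variable and $\cQ\oplus\Z$ for a circle variable. We conclude by induction.
\end{proof}

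Let $\mathcal R\subset\cO^\times(\Omega)$ be the subgroup generated by $K^\times$ and the $\ell/\ell'$ with $0\ne\ell,\ell'\in W$.

\begin{lemma}\label{a3}
We have $\Pic(X_m)=0$ and $\cO^\times(X_m)=\mathcal R\cdot\cO^{\times\times}(X_m)$.
\end{lemma}
\begin{proof}
Let $\widetilde\cQ$ be the sheaf of nowhere vanishing sections of all $\cO(k)$, modulo $\cO^{\times\times}$. Wherever $\cO(1)$ is trivial, it is isomorphic to $\cQ\oplus\Z$. For $\|\ell\|=1$ put $U_\ell=\{|\ell(z)|\ge|\pi|^m\|z\|\}$. There are finitely many such sets, and their intersection is $X_m$. For finite sets $I$ and $J\neq\emptyset$ of such forms, put $U_I=\bigcap_{\ell\in I}U_\ell$ and $V_J=\bigcup_{\ell\in J}U_\ell$.

Apply the elementary divisor theorem to the $\cO_F$-span of $J$. Let $\pi^{\alpha_1},\dots,\pi^{\alpha_t}$ be the elementary divisors with $\alpha_i\le m$, so that $1\le t\le|J|$. In an adapted basis $z_i'$ of $\cO_F^n$, put $w_i=\pi^{\alpha_i}z_i'$ for $i\le t$ and $w_i=\pi^mz_i'$ for $i>t$. Then $V_J$ is the union of the sets $\{|w_i|=\max_k|w_k|\}$ for $i\le t$. All intersections of these sets are boxes. Hence $H^s(V_J,\cO^{<r})=0$ for $s\ge|J|$.

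By Lemma~\ref{a2}, the sections of $\widetilde\cQ$ on the intersection indexed by $A\subset\{1,\dots,t\}$ form the group $K^\times/\cO_K^{\times\times}\times\prod_{i\in A}w_i^\Z$. The constants contribute the cochain complex of a simplex to the \v Cech complex. Each $w_i$ contributes the augmented cochain complex of the simplex on the other $t-1$ indices, starting in degree zero. So $\widetilde\cQ$ is acyclic on $V_J$.

Now use the Mayer--Vietoris sequences
\[
H^s(U_I\cap U_\ell)\oplus H^s(U_I\cap V_J)\to H^s(U_{I\cup\{\ell\}}\cap V_J)\to H^{s+1}(U_I\cap V_{J\cup\{\ell\}}).
\]
By induction on $|I|$, both vanishing statements hold on every $U_I\cap V_J$. In particular $\cO^{<r}$ and $\cQ$ are acyclic on $X_m$, and Lemma~\ref{a1} gives $\Pic(X_m)=0$. For $s=0$ and $|J|=1$, the same induction shows that $\widetilde\cQ(X_m)$ is generated by the groups $\widetilde\cQ(U_\ell)=K^\times/\cO_K^{\times\times}\times\ell^\Z$. This is the second claim.
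\end{proof}

\begin{lemma}\label{a4}
For $h\in\cO(X_{3m+1})$ there is $c\in K$ with $\|h-c\|_{X_m}\le|\pi|\,\|h\|_{X_{3m+1}}$.
\end{lemma}
\begin{proof}
Let $x\ne y$ be points of $X_m(C)$, represented by vectors of norm one. The numbers $a_\ell=-\ell(x)/\ell(y)$, for $\|\ell\|=1$, form a compact set and satisfy $|\pi|^m\le|a_\ell|\le|\pi|^{-m}$. Let $Z\subset\PP^1_C$ be the complement of the finitely many discs $|\lambda-a_\ell|<|\pi|^{m+1}$. For finite $\lambda\in Z$ we have
\[
|\ell(x+\lambda y)|\ge|\pi|^m|\lambda-a_\ell|,\qquad\|x+\lambda y\|\le|\pi|^{-2m-1}|\lambda-a_\ell| .
\]
So $\lambda\mapsto x+\lambda y$ maps $Z$ into $X_{3m+1}$. Choose one centre $a_i$ in each disc. The Mittag-Leffler decomposition \cite[\S2.2]{FvdP} gives
\[
h(x+\lambda y)=h(y)+\sum_i\sum_{k\ge1}c_{ik}\Big(\frac{\pi^{m+1}}{\lambda-a_i}\Big)^k,\qquad|c_{ik}|\le\|h\|_{X_{3m+1}} .
\]
At $\lambda=0$ we obtain $|h(x)-h(y)|\le|\pi|\,\|h\|_{X_{3m+1}}$. Finally, $X_0$ has a point $y$ over an unramified Galois extension $K'/K$. Take $\theta\in\cO_{K'}$ of trace one and put $c=\operatorname{Tr}(\theta h(y))=\sum_\sigma\sigma(\theta)h(\sigma y)$.
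\end{proof}

\begin{proof}[Proof of Theorem~\ref{pic}]
Put $m_0=0$, $m_{k+1}=3m_k+1$ and $X'_k=X_{m_k}$. By Lemma~\ref{a3}, a line bundle on $\Omega$ has a generator $e_k$ on each $X'_{2k}$. Apply Lemma~\ref{a3} once and Lemma~\ref{a4} $k$ times to a unit on $X'_{2k}$. This shows that the unit is an element of $\mathcal R$ times a function $1+h$ with $\|h\|_{X'_k}<|\pi|^k$. Multiplying the $e_k$ successively by elements of $\mathcal R$, we may therefore assume that $\|e_{k+1}/e_k-1\|_{X'_k}<|\pi|^k$ for all $k$. The $e_k$ then converge to a global generator.
\end{proof}

\end{document}
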